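# Quark exchange in the process-dependent parton model and the soft-fermion pole in single spin asymmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized parton model with a process-dependent Sivers function reproduces the twist-3 soft-gluon pole only approximately, and it omits the soft-fermion pole. We remove both limitations. Our main result expresses the soft-fermion-pole cross section of any tree-level process as an interference of two on-shell Born amplitudes. Initial-state interactions are weighted by a sum of parton densities, and final-state interactions by a difference of fragmentation functions. The formula explains why only one of the two soft-fermion correlators occurs in massless $2\to2$ scattering. It reproduces the published hadron and photon cross sections except for one term in each, and we show that these two terms violate symmetry constraints. We also obtain the soft-fermion pole for heavy quark production with full mass dependence. It contains the unpolarized gluon density and involves both correlators.

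## I. Introduction

Single transverse-spin asymmetries (SSAs) need a phase, which is supplied by initial- and final-state interactions (ISIs and FSIs) with the remnant of the polarized hadron [1]. At large transverse momentum, collinear twist-3 factorization describes these interactions through poles of the hard scattering [2,3]. At a soft-gluon pole (SGP) the gluon in the quark–gluon correlator carries no momentum. At a soft-fermion pole (SFP) one of the quarks carries none.

Gamberg and Kang [4] built ISIs and FSIs into the generalized parton model (GPM) through color factors that multiply Born cross sections. Their formalism, now called the CGI-GPM, has since been applied to hadrons in jets and to the gluon Sivers function [5]. They identified three differences from the twist-3 result [6]. A factor $1+u/t$ is missing from the FSI term, there is an extra term containing a derivative of the hard part, and the SFP is absent. They considered it unlikely that their model could reproduce the SFP.

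The two poles are understood to different degrees. Koike and Tanaka reduced the SGP to a derivative of a Born cross section, for any number of final partons [7]. For soft lines in general, Ratcliffe observed that the pole amplitude factorizes onto two-body helicity amplitudes, and he gave formal expressions and selection rules [8]. That work predates the recognition that diagrams with both quark fields on the same side of the cut also contribute [9]. The complete SFP cross sections for hadrons [10] and photons [11] were obtained diagram by diagram. Both depend on a single combination of the two correlators, which was reported in each paper as unexplained. SFP terms also enter at next-to-leading order [12].

In this paper we derive a master formula for the SFP, Eq. (9), valid at tree level for any multiplicity and with massive particles allowed. The soft factorization of amplitudes that we use is the one in Ref. [8], and it is also familiar from soft-fermion theorems [13]. To our knowledge, the cross-section formula with its weights, its reduction to color-correlated Born amplitudes, and the consequences drawn from them are new. Combined with a recoil prescription based on Ref. [7], the formula gives a parton model that contains the entire leading-order quark–gluon contribution to single inclusive production.

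Section II develops the formalism and applies it to hadrons, jets and photons. Section III treats heavy quarks, and Sec. IV summarizes.

## II. Initial- and final-state interactions with gluon and quark exchange

The polarized and unpolarized protons have momenta $p$ and $p'$, with $S=2p\cdot p'$. The proton mass is $M$, the spin vector is $S_A$, and $n\propto p'$ satisfies $p\cdot n=1$. The momentum $p$ points along $+z$. We write $p_a=xp$, $p_b=x'p'$ and $p_c=P_h/z$, with partonic invariants $s,t,u$ and $N$ colors. Boldface denotes Euclidean transverse vectors.

### A. Generalized parton model with recoil

Let $\Delta f_a(x,k)$ be the spin-dependent part of the quark distribution, given by the Sivers function of semi-inclusive deep inelastic scattering. The cross section of Ref. [4] is

$$
E_h\frac{d\Delta\sigma}{d^3P_h}=\frac{\alpha_s^2}{S}\sum_{a,b,c}\int\frac{dz}{z^2}D_c\int\frac{dx'}{x'}f_b\int\frac{dx}{x}\,d^2k\;\Delta f_a\,\big[H^I+H^F\big]\,\delta(s+t+u),
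\tag{1}
$$

where the transverse momentum $k$ is added to $p_a$. We instead give $k$ to the parton that rescatters. For lightlike $\ell$, define the lightlike vector

$$
\ell\oplus k=\ell+k-\frac{2\ell\cdot k+k^2}{2p\cdot\ell}\,p .
$$

We evaluate the ISI term with $p_b\oplus k$ and the FSI term with $p_c\oplus(-k)$. Then $s$ and $t$ are unchanged, while $u$ becomes

$$
u_I=u-2k\cdot p_c-k^2\,\frac ts,\qquad u_F=u+(2k\cdot p_c-k^2)\,\frac st .
\tag{2}
$$

Neither depends on $x$. The delta function therefore sets $x=x_Y\equiv x_0u_Y/u$ for $Y=I,F$, where $x_0$ is the collinear value. On its support the scale-invariant function $H^Y$ depends only on $t/s$, which is independent of $x$ and $k$. With $T=-2p\cdot P_h$ we obtain

$$
E_h\frac{d\Delta\sigma^{\rm SGP}}{d^3P_h}=\frac{\alpha_s^2}{S}\sum_{a,b,c}\int\frac{dz}{z^2}D_c\int\frac{dx'}{x'}\frac{f_b}{x'S+T/z}\sum_{Y=I,F}H^Y\!\int d^2k\,\frac{\Delta f_a(x_Y,k)}{x_Y},
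\tag{3}
$$

with $H^Y$ at collinear kinematics. To first order in $k$,

$$
x_I-x_0=-\frac{2x_0\,k\cdot p_c}{u},\qquad x_F-x_0=\Big(1+\frac ut\Big)(x_I-x_0).
\tag{4}
$$

The first shift is that of Ref. [4]. Hence Eq. (3) yields their term (a) with the hard part $H^I+(1+u/t)H^F$, and their extra term (b) is absent. This is exactly the SGP cross section of Ref. [6]. Equation (3) is a finite-$k$ form of the derivative formula of Ref. [7], and beyond first order in $k$ it is a model.

### B. Quark exchange

We use the conventions of Refs. [10,11], with $D^\mu=\partial^\mu-igA^\mu$ and $\epsilon_{0123}=1$:

$$
\begin{aligned}
M_F^\alpha(x_1,x_2)&=\int\frac{d\lambda\,d\mu}{(2\pi)^2}\,e^{i\lambda x_1+i\mu(x_2-x_1)}\langle\bar\psi(0)\,gF^{\alpha n}(\mu n)\,\psi(\lambda n)\rangle\\
&=\frac M4\Big[\not p\,\epsilon^{\alpha pnS_A}G_F+i\gamma_5\!\not p\,S_A^\alpha\,\widetilde G_F\Big].
\end{aligned}
\tag{5}
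$$

Our starting point is the following established result [3,10]. A pole at $x_1\ne x_2$ contributes through the contraction of $iM_F^\alpha/(x_1-x_2)$ with the pole part of the hard scattering of exactly collinear partons. In the gauge $n\cdot A=0$ this combination is the correlator of $\bar\psi\,gA_\perp^\alpha\psi$. The color projector is $2t^e/(N^2-1)$ and the flux factor is $1/(2x'S)$. The SFP is the delta-function term at $x_1=0$ plus its complex conjugate at $x_2=0$. As usual, the correlators are assumed continuous there. We take $a$ to be a quark $q$, since antiquarks follow by charge conjugation.

Define

$$
G_\pm(x)=G_F(0,x)\pm\widetilde G_F(0,x),\qquad \mathbf e_\sigma=\frac{(1,i\sigma)}{\sqrt2},\qquad \widetilde{\mathbf S}=\mathbf S_A\times\hat{\mathbf z}.
$$

The transverse part of $\epsilon^{\alpha pnS_A}$ is $\widetilde{\mathbf S}$, and $\mathbf e_\sigma^*\cdot\widetilde{\mathbf S}=i\sigma\,\mathbf e^*_\sigma\cdot\mathbf S_A$. Setting $x_2=x$ and $x_1=\zeta x$, we have at $\zeta=0$

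$$
dx_1\,\frac{iM_F^\alpha}{x_1-x_2}=-\frac{iM}{4x}\,d\zeta\sum_{h,\sigma=\pm}u_h(p_a)\bar u_h(p_a)\;e_\sigma^\alpha\,(\mathbf e_\sigma^*\cdot\widetilde{\mathbf S})\,G_{h\sigma}(x).
\tag{6}
$$

Here the quarks have helicity $h/2$, the gluon has helicity $\sigma$, and the index of $G_{h\sigma}$ is the product $h\sigma$.

Consider the tree amplitude $\mathcal M(\zeta)$ for

$$
q(\zeta p_a)+g\big((1-\zeta)p_a\big)+b\to F,
$$

with quark spinor $u_h(p_a)$. Up to a sign, a $\zeta$-dependent propagator carries momentum $\zeta p_a+Q$, where $Q$ is a sum of the other external momenta. At generic kinematics it is on shell at $\zeta=0$ only if the soft quark attaches directly to a massless external leg $j$. A diagram contains at most one such propagator, so the pole is simple.

The attachment changes the species of leg $j$. Let $B_q$ be the Born amplitude for $q(p_a)+b\to F$. Let $B_g$ be the Born amplitude with $q(p_a)$ replaced by $g(p_a)$ and $j$ replaced by $j'$ as follows:

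| $j$ in $B_q$ | incoming $\bar q$ | incoming $g$ | outgoing $q$ | outgoing $g$ |
|---|---|---|---|---|
| $j'$ in $B_g$ | incoming $g$ | incoming $q$ | outgoing $g$ | outgoing $\bar q$ |

The quarks in the table have the flavor of $a$, and a photon may take the place of the gluon. Factorization on the pole gives

$$
\mathcal M(\zeta)\simeq-g\sum_j\frac{K_jB_g}{\eta_j\zeta+i\epsilon}\;\longrightarrow\;i\pi\delta(\zeta)\,g\sum_jK_jB_g,\qquad K_j=\frac{V_j}{2p_a\cdot p_j}.
\tag{7}
$$

Here $\eta_j=+1$ for the incoming leg and $-1$ for outgoing legs. The factor $gV_j$ is the three-point amplitude, and the spin and color of $j'$ are summed. For an outgoing quark, for example, $V_j=\bar u(p_j)\not\varepsilon(p_j)\,t^f u_h(p_a)$. The explicit $g$ in Eq. (7) is the one contained in $M_F$.

The soft quark field can also attach on the other side of the cut, next to the hard quark. These are the diagrams of Ref. [9]. No other placement is possible, because each side must receive momentum $p_a$.

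To combine the two placements with their fermion signs, regard the three collinear fields as external fields, with anticommuting amplitudes for the quarks. The transition operator $\mathcal T$ among the remaining partons is then Grassmann even. Let $\mathcal B_q$ and $\mathcal B_g$ be its terms linear in the hard quark and gluon fields. Let $\mathcal K$ be the one-body operator built from the $K_j$ and their adjoints. It is Hermitian because the interaction Lagrangian is.

By Eq. (7), the soft field adds $i\pi\delta(\zeta)(\mathcal K\mathcal B+\mathcal B\mathcal K)$ to either Born operator $\mathcal B$. Let the measurement $O(F)$ be any function of the final momenta and species. The relevant part of $\mathcal T^\dagger O\mathcal T$ is

$$
i\pi\delta(\zeta)\Big(\mathcal B_q^\dagger\,[O,\mathcal K]\,\mathcal B_g+Z\mathcal K-\mathcal KZ\Big),\qquad Z=\mathcal B_q^\dagger O\mathcal B_g .
\tag{8}
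$$

The commutator gives the factor $O(F)-O(F_j)$, where $F_j$ is $F$ with $j$ replaced by $j'$.

The last two terms must be averaged over the incoming parton. Its weight per spin and color state is $\rho_b/2$, where

$$
\rho_q=\frac{f_q(x')}{N},\qquad \rho_{\bar q}=\frac{f_{\bar q}(x')}{N},\qquad\rho_g=\frac{f_g(x')}{N^2-1}.
$$

The matrix elements $Z_{bb'}$ and $\mathcal K_{b'b}$ each contain one quark amplitude, so they anticommute. Therefore

$$
\rho_bZ_{bb'}\mathcal K_{b'b}-\rho_{b'}\mathcal K_{b'b}Z_{bb'}=(\rho_b+\rho_{b'})\,Z_{bb'}\mathcal K_{b'b}.
$$

Combining Eqs. (6)–(8) and adding the complex conjugate gives our main result:

$$
\boxed{\;d\Delta\sigma^{\rm SFP}=\frac{\pi M}{2(N^2-1)}\sum_{a,b,F}\int\frac{dx\,dx'}{2s}\,d\Phi_F\sum_{h,\sigma}G^a_{h\sigma}(x)\;{\rm Re}\Big[(\mathbf e_\sigma^*\cdot\widetilde{\mathbf S})\sum_jw_jX_j^{h\sigma}\Big]\;}
\tag{9}
$$

with

$$
X_j^{h\sigma}=\langle B_q|\,t^eK_j\,|B_g^{\,e}\rangle,\qquad
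w_j=\begin{cases}(\rho_b+\rho_{b'})\,O(F),&j=b,\\[2pt] \rho_b\,\big[O(F)-O(F_j)\big],&j\in F.\end{cases}
\tag{10}
$$

In $X_j$, all colors and the spins of $b$ and $F$ are summed. The matrix $t^e$ joins the color indices of the soft and hard quarks, and $e$ is the color of the hard gluon. The phase space $d\Phi_F$ includes identical-particle factors.

Equation (9) contains only on-shell Born amplitudes, so it is gauge invariant term by term. The known cancellation for unobserved partons [9,10] is the case $O(F)=O(F_j)$. More generally, the FSI vanishes for every observable that does not distinguish parton species.

### C. Helicity selection rule and color-correlated form

In this subsection all particles are massless, and helicities and color charges refer to the all-incoming convention. Let $\Lambda$ be the sum of the helicities in an amplitude.

The vertex $\bar u(p_j)\not\varepsilon(p_j)u_h(p_a)$ is nonzero only if the physical helicities of the quark and gluon are $h/2$ and $h$. The other three conversions follow by crossing. In every case the all-incoming helicity of $j'$ is that of $j$ minus $h/2$. Since leg $a$ changes from $h/2$ to $\sigma$,

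$$
\Lambda(B_g)-\Lambda(B_q)=\sigma-h .
\tag{11}
$$

Thus $G_+$ multiplies interferences with equal $\Lambda$, and $G_-$ multiplies those whose $\Lambda$ differ by two.

A nonzero tree amplitude with $L$ legs has $|\Lambda|\le L-4$ [14]. For $L=4$ this forces $\Lambda=0$, so **$G_-$ drops out of every massless $2\to2$ process**. This explains the coincidence found in Refs. [10,11]. For $L\ge5$ the rule allows $G_-$, and it does occur in the Drell–Yan result of Ref. [11].

A further reduction holds when $h=\sigma=+$ and $\Lambda=L-4$. Then $B_q$ is maximally helicity violating (MHV). We use two standard properties of color-dressed MHV tree amplitudes [14].

First, they depend on only one type of spinor, which we denote by angle brackets. As a function of $|a\rangle$, the amplitude $B_q$ has degree $-1$ and simple poles. It therefore has a unique partial-fraction expansion

$$
B_q=\sum_jB_q^{(j)},\qquad B_q^{(j)}=\frac{R_j}{\langle aj\rangle},
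\tag{12}
$$

with $R_j$ independent of $|a\rangle$.

Second, adding a positive-helicity gluon multiplies an MHV amplitude by the eikonal factor, with no soft approximation. Give the soft quark a generic momentum $k_1$. Then

$$
\mathcal M=g\sum_mJ_m\,T_m^e\,B_q\big|_{|a\rangle\to|1\rangle},\qquad J_m=\frac{\mathbf e_+\cdot\mathbf p_m}{p_a\cdot p_m}.
\tag{13}
$$

The sum includes the soft quark, and $J_m$ depends only on the direction of $|m\rangle$.

As $k_1\to0$, we also have $\mathcal M\to-g\sum_j\eta_jK_j(k_1)B_g$, where $K_j(k_1)\propto1/\langle1j\rangle$. Compare the residues of the two expressions at $\langle1j\rangle=0$. There $J_1=J_j$, and color conservation gives $T_1=-\sum_{m\ne1}T_m$. Hence

$$
K_jB_g^{\,e}=\eta_j\sum_{m\ne1}(J_j-J_m)\,T^e_mB_q^{(j)}.
$$

Both sides are proportional to $1/\langle1j\rangle$, so the equality holds for all $|1\rangle$. Setting $|1\rangle=|a\rangle$ gives

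$$
X_j^{++}=\eta_j\sum_{m\ne a}(J_j-J_m)\,\langle B_q|\,T_a\cdot T_m\,|B_q^{(j)}\rangle .
\tag{14}
$$

This holds for MHV configurations of any multiplicity. Together with its parity image it covers all massless $2\to2$ processes. The gluon-initiated amplitude is no longer needed.

### D. Single inclusive hadron, jet and photon production

From now on we remove the couplings from the Born amplitudes. For $ab\to cd$, let $\omega=2\,\mathbf e_+\cdot\mathbf p_c/(tu)$. Then

$$
J_b-J_c=u\omega,\qquad J_c-J_d=s\omega,\qquad J_d-J_b=t\omega .
\tag{15}
$$

Define hard parts by $X_j^{\sigma\sigma}=-(N^2-1)(\mathbf e_\sigma\cdot\mathbf p_c)\,\mathcal H_j$, and write $\mathcal H^I=\mathcal H_b$ and $\mathcal H^F=\mathcal H_c$. Since $\epsilon^{pnp_cS_A}=-\mathbf p_c\cdot\widetilde{\mathbf S}$, Eq. (9) becomes

$$
\begin{aligned}
E_h\frac{d\Delta\sigma^{\rm SFP}}{d^3P_h}={}&\frac{\alpha_s^2}{S}\frac{\pi M}{2}\sum_{ab\to cd}\int\frac{dz}{z^2}\frac{dx'}{x'}\frac{dx}{x}\,\delta(s+t+u)\,\epsilon^{pnp_cS_A}\,G_+^a(x)\\
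&\times\Big[(\rho_b+\rho_{b'})\,D_c\,\mathcal H^I+\rho_b\,(D_c-D_{c'})\,\mathcal H^F\Big].
\end{aligned}
\tag{16}
$$

Put $(s_b,s_c,s_d)=(s,t,u)$ and $\Delta=(s^2+t^2+u^2)/2$. Two types of amplitude occur.

*Four quarks.* The diagram $A_j$ in which the line of $a$ ends on leg $j$ has only the pole $\langle aj\rangle$, so $B_q^{(j)}=A_j$. Let $k,l$ be the other two legs. At fixed $h$,

$$
\langle A_j|A_j\rangle=(N^2-1)\frac{s_k^2+s_l^2}{s_j^2},\qquad \langle A_l|A_j\rangle=-\frac{N^2-1}{N}\frac{s_k^2}{s_js_l}.
\tag{17}
$$

In the square, inserting $T_a\cdot T_m$ with $m\neq j$ gives $-1/N$ if $m$ is an incoming quark or outgoing antiquark, and $-(N^2-2)/(2N)$ otherwise. In the interference it gives $1/(2N)$ for $m=l$ and $-(N^2+1)/(2N)$ for $m=k$.

*Two quarks and two gluons.* Let $k$ be the other end of the quark line, and let $P$ and $R$ be the gluons of positive and negative helicity. Set $(\alpha,\beta,\gamma)=(s_P,s_R,s_k)$, $C_P=t^Rt^P$ and $C_R=t^Pt^R$. The amplitude is [14]

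$$
\begin{aligned}
B_q&\propto\frac{\langle aR\rangle\langle kR\rangle^3}{\langle ak\rangle}\left[\frac{C_P}{\langle kR\rangle\langle RP\rangle\langle Pa\rangle}+\frac{C_R}{\langle kP\rangle\langle PR\rangle\langle Ra\rangle}\right],\\
B_q&=\frac\kappa\gamma\Big(\frac{C_P}\alpha+\frac{C_R}\beta\Big),\qquad |\kappa|^2=4|\alpha^3\beta| .
\end{aligned}
$$

The $C_R$ term has only the pole $\langle ak\rangle$. By the Schouten identity, the fraction of the $C_P$ term that has the pole $\langle aP\rangle$ is $\langle ak\rangle\langle PR\rangle/(\langle aR\rangle\langle Pk\rangle)=-\gamma/\beta$. Therefore

$$
B_q^{(P)}=-\frac{\kappa\,C_P}{\alpha\beta},\qquad B_q^{(k)}=\frac{\kappa\,(C_R-C_P)}{\beta\gamma}.
\tag{18}
$$

On a string $t^it^l$, with $l$ adjacent to $a$, the color operators act as

$$
T_a\cdot T_l\to-\frac N2t^it^l,\qquad T_a\cdot T_i\to\frac{\delta^{il}}4,\qquad T_a\cdot T_k\to\frac{t^it^l}{2N}-\frac{\delta^{il}}4 .
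$$

The overlaps of $B_q$ with $C_P$, $C_R$ and $\delta^{PR}$ are $\kappa^*(N^2-1)/(4N\alpha\beta\gamma)$ times $N^2\beta+\gamma$, $N^2\alpha+\gamma$ and $-2N\gamma$, respectively. Equation (14) then gives

$$
X_P=\eta_P\,\Omega\,\frac{\alpha\,(N^2\Delta+\beta\gamma)}{N^2\beta\gamma},\qquad X_k=\eta_k\,\Omega\,\frac{N^2\alpha^2(\alpha^2+\beta^2)}{\beta\gamma^2}.
\tag{19}
$$

Here $\Omega=\pm\frac12(N^2-1)\,{\rm sgn}(\alpha\beta)\,\omega$, and the sign is the parity of $(P,R,k)$ as a permutation of $(b,c,d)$. The term $X_k$ is to be summed over the two choices of $P$.

With $q'\ne q$, the ISI hard parts are

$$
\begin{aligned}
\mathcal H^I_{q\bar q\to q'\bar q'}&=\frac{(t^2+u^2)(N^2u+2s)}{Ns^2tu},&
\mathcal H^I_{q\bar q\to q\bar q}&=\mathcal H^I_{q\bar q\to q'\bar q'}+\frac{u(N^2t-s)}{N^2st^2},\\
\mathcal H^I_{q\bar q\to gg}&=\frac{N^2(t^2+u^2)(u^3-t^3)}{s^2t^2u^2},&
\mathcal H^I_{qg\to qg}&=-\frac{s\,(N^2\Delta+tu)}{N^2t^2u^2},
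\end{aligned}
\tag{20}
$$

together with $\mathcal H^I_{ab\to dc}(s,t,u)=-\mathcal H^I_{ab\to cd}(s,u,t)$. The FSI hard parts are

$$
\begin{aligned}
\mathcal H^F_{qq'\to qq'}&=-\frac{(s^2+u^2)(N^2s+2t)}{Nt^3u},&
\mathcal H^F_{qq\to qq}&=\mathcal H^F_{qq'\to qq'}-\frac{s^2(N^2u-t)}{N^2t^2u^2},\\
\mathcal H^F_{q\bar q'\to q\bar q'}&=\frac{(s^2+u^2)(N^2u+2t)}{Nt^3u},&
\mathcal H^F_{q\bar q\to q\bar q}&=\mathcal H^F_{q\bar q'\to q\bar q'}+\frac{u(N^2s-t)}{N^2st^2},\\
\mathcal H^F_{qg\to qg}&=\frac{N^2(s^2+u^2)(s^3-u^3)}{st^3u^2},&
\mathcal H^F_{q\bar q\to gg}&=\mathcal H^F_{qg\to gq}=\frac{N^2\Delta+su}{N^2su^2}.
\end{aligned}
\tag{21}
$$

All others vanish. The improved parton model is the sum of Eqs. (3) and (16).

For $qq'\to qq'$, the SFP is a linear combination of the hard parts already present in Ref. [4], including the unpolarized one $H^U$:

$$
\mathcal H^F=\frac{2N}{tu}\big[\,tH^I-s(H^U-H^F)\big].
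$$

For **jets**, all $D_c$ equal $\delta(1-z)$, so the FSI vanishes. The ISI terms for $qg\to qg$ and $qg\to gq$ cancel each other. With $N_f$ light flavors, the bracket in Eq. (16), summed over channels, becomes $\delta(1-z)$ times

$$
(\rho_{\bar q}+\rho_g)(u-t)\left[\frac{N_fN(t^2+u^2)}{s^2tu}-\frac1{tu}+\frac{\Delta}{t^2u^2}\Big(\frac{N^2(t^2+u^2)}{s^2}-\frac1{N^2}\Big)\right].
\tag{22}
$$

The forward $1/t^3$ terms of Eq. (21) have disappeared. This agrees with the smallness of the jet SFP found numerically in Ref. [15].

For **direct photons**, replace $\alpha_s^2$ by $\alpha_{em}\alpha_s$ and keep only $D_\gamma=\delta(1-z)$. The commutator in Eq. (18) now vanishes, so $B_q^{(P)}=B_q$, with $|B_q|^2=2(N^2-1)e_q^2|\alpha/\beta|$. The operator $T_a\cdot T_m$ equals $-N/2$ on the gluon and $1/(2N)$ on the other quark.

There is also the channel $qb\to qb$ with $c'=\gamma$, where $b$ is a quark or antiquark of charge $e_b$. In it, $B_q^{(c)}$ is the photon-exchange diagram. The operator $\sum_m(J_c-J_m)T_a\cdot T_m$ turns this diagram into $e_qe_b\,t\omega A_c$. The results are

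$$
\begin{aligned}
\mathcal H^I_{qg\to\gamma q}&=-\frac{2e_q^2\,s}{Ntu},\qquad
\mathcal H^F_{qg\to\gamma q}=-\frac{2e_q^2(N^2u+s)}{Nsu},\qquad
\mathcal H^F_{q\bar q\to\gamma g}=-\frac{2e_q^2(N^2s+u)}{Nu^2},\\
\mathcal H^F_{qb\to qb}\Big|_{c'=\gamma}&=\frac{2e_qe_b}{u}\left[\frac{s^2+u^2}{t^2}-\frac{\delta_{bq}\,s^2}{Ntu}-\frac{\delta_{b\bar q}\,u^2}{Nst}\right].
\end{aligned}
\tag{23}
$$

### E. Connection to the diagrammatic twist-3 results

We compare with the arXiv versions of Refs. [10,11]. The functions $\hat\sigma_{ab\to c}$ of Ref. [10] are the coefficients of $f_bD_c$ in the bracket of Eq. (16). For example,

$$
\hat\sigma_{ag\to g}=\frac{\mathcal H^I_{qg\to gq}+\mathcal H^I_{q\bar q\to gg}+\mathcal H^F_{qg\to gq}-\mathcal H^F_{qg\to qg}}{N^2-1}.
$$

Eight of their nine functions agree with ours, including sign and normalization. This tests both weights in Eq. (10).

The ninth function, $\hat\sigma_{ab\to g}$, differs only in its identical-flavor term. We find

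$$
\hat\sigma_{ab\to g}\Big|_{\delta_{ab}}=\frac{s\,(N^2t+u-s)}{N^3tu^2},
\tag{24}
$$

whereas Refs. [10,16] have an additional $2(s-u)/(Nsu)$.

A constraint independent of our derivation decides between the two. The SFP involves no derivatives, so all its terms share the same $2\to2$ kinematics. After summing over the observed species, the cross section is symmetric under $p_c\leftrightarrow p_d$. Because $\epsilon^{pnp_cS_A}$ is odd under this exchange, $\sum_c\hat\sigma_{ab\to c}$ must be odd under $t\leftrightarrow u$. For $b=a$ our sum is zero. The published sum is $2(s-u)/(Nsu)$, which is not odd.

The photon functions of Ref. [11] are $-N$ times our coefficients of $f_b$, with the charges removed. They agree with Eq. (23) except for the sign of the ISI with an incoming gluon. In their normalization we find

$$
\hat\sigma_{ag}=\frac{2\,[N^2tu+s(t+s)]}{(N^2-1)\,stu},
\tag{25}
$$

whereas they have $s(t-s)$ in place of $s(t+s)$.

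Two checks support Eq. (25). In the abelian limit $N\to0$, the ISI and FSI diagrams are related by $p_b\leftrightarrow-p_c$. This reverses both the $i\epsilon$ prescription in $\zeta$ and the tensor $\epsilon^{pp_bp_cS_A}\propto s\,\epsilon^{pnp_cS_A}$. Hence $\hat\sigma_{ag}/s$ must be symmetric under $s\leftrightarrow t$, which selects $t+s$. In addition, the $N\to0$ limit of $\hat\sigma_{ag\to g}$ in Ref. [10] is proportional to $1/t$, as is that of Eq. (25).

## III. Heavy quark production

We now apply Eq. (9) to the production of $Q(p_c)\bar Q(p_d)$ with quark mass $m$. Define $t_1=-2p_a\cdot p_c$ and $u_1=-2p_b\cdot p_c$, so that

$$
s+t_1+u_1=0,\qquad \mathbf p_c^2=\frac{t_1u_1}{s}-m^2 .
$$

A light soft quark cannot convert a heavy one. The only term is therefore the ISI with $b=\bar q$ and $b'=g$, in which $q\bar q\to Q\bar Q$ interferes with $gg\to Q\bar Q$.

The light-quark current is $j^\mu=\bar v(p_b)\gamma^\mu u_h(p_a)=\sqrt{2s}\,e_h^\mu$, up to a phase that cancels. The polarization sum in Eq. (7) gives

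$$
K_bB_g=-\frac{t^f}{s}\,B_g(\varepsilon_a=e_\sigma,\ \varepsilon_b=j),
$$

where $f$ is the color of $b'$. Using the known factorization of the color dependence [17], the Born amplitudes are

$$
B_q=\frac{\bar u\!\not j\,v}{s}\;t^{r}\otimes t^{r},\qquad
B_g=\Xi\,\Big(\frac{t^et^f}{t_1}+\frac{t^ft^e}{u_1}\Big),\qquad
\Xi=\frac{\bar u\,(u_1N_t+t_1N_u)\,v}{s}.
\tag{26}
$$

Here $N_t=2(p_c\cdot\varepsilon_a)\!\not\varepsilon_b+\not p_a\!\not\varepsilon_a\!\not\varepsilon_b$, and $N_u$ follows from $a\leftrightarrow b$. The color sum is

$$
{\rm Tr}(t^ft^et^r)\,{\rm Tr}\Big[t^r\Big(\frac{t^et^f}{t_1}+\frac{t^ft^e}{u_1}\Big)\Big]=\frac{N^2-1}{8N}\,\mathcal C,\qquad \mathcal C=\frac{N^2-2}{t_1}-\frac2{u_1}.
$$

It follows that

$$
X_b^{h\sigma}=-\frac{N^2-1}{4Ns}\,\mathcal C\,\tau_{h\sigma},\qquad \tau_{h\sigma}=\sum_{\rm spins}(\bar u\!\not e_hv)^*\;\Xi(e_\sigma,e_h).
\tag{27}
$$

For $\sigma=h$, the identity $\not e_h\!\not e_h=0$ gives $\Xi=2(\mathbf e_\sigma\cdot\mathbf p_c)\,\bar u\!\not e_hv$. Since $\sum|\bar u\!\not e_hv|^2=2s-4\mathbf p_c^2$,

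$$
\tau_+=4(\mathbf e_\sigma\cdot\mathbf p_c)\,\frac{t_1^2+u_1^2+2m^2s}{s}.
\tag{28}
$$

For $\sigma=-h$, we use $e_h\cdot e_h^*=-1$ to evaluate

$$
{\rm Tr}\big[(\not p_c+m)N_t(\not p_d-m)\!\not e_h^{\,*}\big]=(\mathbf e_\sigma\cdot\mathbf p_c)\,(8\mathbf p_c^2+4t_1).
$$

The trace with $N_u$ is the same with $t_1\to u_1$. Hence

$$
\tau_-=8(\mathbf e_\sigma\cdot\mathbf p_c)\Big(\frac{t_1u_1}{s}-\mathbf p_c^2\Big)=8m^2\,(\mathbf e_\sigma\cdot\mathbf p_c).
\tag{29}
$$

The cross section for the heavy quark, before fragmentation, is

$$
\begin{aligned}
E_c\frac{d\Delta\sigma^{\rm SFP}}{d^3p_c}={}&\frac{\alpha_s^2}{S}\frac{\pi M}{2N}\sum_a\int\frac{dx'}{x'}\frac{dx}{x}\,\delta(s+t_1+u_1)\,\epsilon^{pnp_cS_A}\Big[\frac{f_{\bar a}(x')}{N}+\frac{f_g(x')}{N^2-1}\Big]\\
&\times\mathcal C\left[G_+^a(x)\,\frac{t_1^2+u_1^2+2m^2s}{s^2}+G_-^a(x)\,\frac{2m^2}{s}\right].
\end{aligned}
\tag{30}
$$

If $a$ is an antiquark or the observed particle is $\bar Q$, but not both, $\mathcal C$ is replaced by $2/t_1-(N^2-2)/u_1$.

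At $m=0$ the $G_-$ term vanishes, as Eq. (11) requires. The remainder reduces to $\mathcal H^I_{q\bar q\to q'\bar q'}$, which was obtained independently from Eq. (14).

Equation (30) matters for open charm, whose asymmetry is used to measure three-gluon correlations [18,19]. The quark–gluon SGP term considered in Ref. [18] requires, for a valence correlator, an antiquark from the unpolarized proton. The SFP instead contains the product of a valence correlator and the gluon density. It has the same twist and order in $\alpha_s$ as the three-gluon term.

It contributes to the sum of the $Q$ and $\bar Q$ cross sections through $N^2(1/t_1-1/u_1)$, and to their difference through $(N^2-4)(1/t_1+1/u_1)$. Neither combination is therefore free of it. When $|\mathbf p_c|$ is comparable to $m$, the asymmetry is also sensitive to $G_-$, which leading-order light-hadron, jet and photon asymmetries cannot measure.

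## IV. Summary

We have shown that the soft-fermion pole has a parton-model form. A parton crossing the polarized proton exchanges a quark with it and changes species. The resulting cross section, Eq. (9), is an interference of Born amplitudes, weighted by $\rho_b+\rho_{b'}$ in the initial state and by $O(F)-O(F_j)$ in the final state. Together with Eq. (3), it removes all three differences between the model of Ref. [4] and the leading-order twist-3 quark–gluon cross section.

The formula also yields the selection rule (11), the corrections (24) and (25), and the heavy quark cross section (30).

These results hold at tree level within twist-3 collinear factorization. We have not treated the hard poles that occur at higher multiplicity or with massive bosons, nor three-gluon, chiral-odd or fragmentation contributions. We give no numerical estimates. The size of Eq. (30) depends on $G_\pm(x)$, and global fits of the two-variable twist-3 correlators [20] offer a way to determine it.

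## References

[1] S. J. Brodsky, D. S. Hwang and I. Schmidt, Phys. Lett. B **530**, 99 (2002); J. C. Collins, Phys. Lett. B **536**, 43 (2002).

[2] A. V. Efremov and O. V. Teryaev, Phys. Lett. B **150**, 383 (1985); J. W. Qiu and G. Sterman, Nucl. Phys. B **378**, 52 (1992); Phys. Rev. D **59**, 014004 (1999).

[3] H. Eguchi, Y. Koike and K. Tanaka, Nucl. Phys. B **763**, 198 (2007).

[4] L. Gamberg and Z. B. Kang, Phys. Lett. B **696**, 109 (2011), arXiv:1009.1936.

[5] U. D'Alesio, L. Gamberg, Z. B. Kang, F. Murgia and C. Pisano, Phys. Lett. B **704**, 637 (2011); U. D'Alesio, F. Murgia, C. Pisano and P. Taels, Phys. Rev. D **96**, 036011 (2017).

[6] C. Kouvaris, J. W. Qiu, W. Vogelsang and F. Yuan, Phys. Rev. D **74**, 114013 (2006).

[7] Y. Koike and K. Tanaka, Phys. Lett. B **646**, 232 (2007); Phys. Rev. D **76**, 011502 (2007).

[8] P. G. Ratcliffe, Eur. Phys. J. C **8**, 403 (1999), hep-ph/9806369.

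[9] Y. Koike, W. Vogelsang and F. Yuan, Phys. Lett. B **659**, 878 (2008).

[10] Y. Koike and T. Tomita, Phys. Lett. B **675**, 181 (2009), arXiv:0903.1923.

[11] K. Kanazawa and Y. Koike, Phys. Lett. B **701**, 576 (2011), arXiv:1105.1036.

[12] D. Rein, M. Schlegel, P. Tollkühn and W. Vogelsang, arXiv:2503.16119.

[13] Z. W. Liu, arXiv:1410.1616; T. T. Dumitrescu, T. He, P. Mitra and A. Strominger, arXiv:1511.07429.

[14] M. L. Mangano and S. J. Parke, Phys. Rep. **200**, 301 (1991).

[15] K. Kanazawa and Y. Koike, arXiv:1212.3071.

[16] K. Kanazawa and Y. Koike, Phys. Rev. D **82**, 034009 (2010), arXiv:1005.1468.

[17] C. J. Goebel, F. Halzen and J. P. Leveille, Phys. Rev. D **23**, 2682 (1981).

[18] Z. B. Kang, J. W. Qiu, W. Vogelsang and F. Yuan, Phys. Rev. D **78**, 114013 (2008).

[19] Y. Koike and S. Yoshida, Phys. Rev. D **84**, 014026 (2011).

[20] G. Portela and A. Vladimirov, arXiv:2607.01866.
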